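\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\herdisc}{herdisc}

\title{Dynamic Discrepancy Beyond Graphs: Polylogarithmic Recourse\\ for 3-Sparse Vectors and for Random Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic vector balancing, vectors in $\R^n$ are inserted and deleted over $T$ updates. The task is to keep a signed sum of the current vectors small in $\ell_\infty$ while changing few signs. Polylogarithmic discrepancy with polylogarithmically many sign changes per update (recourse) is known when the vectors are edges of a graph. For vectors with three nonzero entries, the best known recourse is $O(n\log T)$. We replace the factor $n$ by a polylogarithm in two settings.
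\begin{enumerate}
\item For any oblivious sequence of insertions and deletions of $3$-sparse vectors in $[-1,1]^n$, we maintain discrepancy $O(\log^7(nT))$ with expected amortized recourse $O(\log^2(nT))$. This includes two-coloring the edges of a dynamic $3$-uniform hypergraph.
\item For vectors of Euclidean norm at most $1$, with arbitrary insertions and uniformly random deletions, we maintain discrepancy $O(\log^{2.5}(nT))$ with expected amortized recourse $O(\log^2(nT))$. Up to logarithmic factors, this settles the question about random deletions raised by Gupta, Gurunathan, Krishnaswamy, Kumar and Singla (SODA 2022).
\end{enumerate}
Both algorithms pass rounding errors through a sequence of shrinking random samples, using ridge regression. Worst-case deletions of vectors with four or more nonzero entries remain open.
\end{abstract}

\section{Introduction}

Vector balancing asks for signs $x_j\in\{\pm1\}$ on given vectors $a_j\in\R^n$ that make the \emph{discrepancy} $\|\sum_j x_ja_j\|_\infty$ small. For sparse or short vectors, the answer depends neither on the dimension nor on the number of vectors. Beck and Fiala~\cite{BF81} obtained discrepancy $O(s)$ for vectors in $[-1,1]^n$ with at most $s$ nonzero entries. For vectors of Euclidean norm at most $1$, known as the Koml\'os setting, Banaszczyk~\cite{Ban98} obtained $O(\sqrt{\log n})$, and Guo, Fang and Lu~\cite{GFL26} recently obtained a constant. Logarithmic bounds hold even when the vectors of an oblivious sequence have to be signed irrevocably on arrival~\cite{ALS21,KRR24}.

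Deletions are harder than insertions, because the algorithm does not get to choose the direction in which a deletion moves the sum. Gupta, Gurunathan, Krishnaswamy, Kumar and Singla~\cite{GGKKS22} introduced the fully dynamic problem, in which signs may be changed and the number of changes is called the \emph{recourse}. For $T$ updates with general vectors, they match the static discrepancy bounds with amortized recourse $O(n\log T)$. Akbas and Sra~\cite[Appendix A.2]{AS26} get constant discrepancy in the Koml\'os setting, with recourse that again grows with the dimension.

Much better recourse is known for the vectors $e_u-e_v$, where a signing is an orientation of a graph. Here Gupta et al.\ achieve polylogarithmic discrepancy and recourse through expander decompositions. Efron, Patel and Stein~\cite{EPS24} use short cycles to achieve discrepancy $3$ with polylogarithmic worst-case recourse. Both arguments are specific to graphs, which leaves two questions.

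\begin{enumerate}
\item Is polylogarithmic recourse possible for hypergraphs? For $s$-sparse vectors, Gupta et al.\ obtain it when there are no deletions. With deletions, we know of no published improvement on $O(n\log T)$ even for $s=3$.
\item Is it possible for general vectors when the deletions are random? Gupta et al.~\cite[Section 1.2]{GGKKS22} single out the instance in which a uniformly random half of the vectors is deleted one at a time, and ask whether a low-discrepancy signing can be kept with small recourse. Their general theorem gives $O(n\log T)$ per deletion.
\end{enumerate}

\subsection{Our Contributions}

We answer the first question for $s=3$, and the second question in general.

\begin{enumerate}
\item For $3$-sparse vectors with arbitrary entries in $[-1,1]$, we obtain polylogarithmic discrepancy and polylogarithmic amortized recourse on every update sequence fixed in advance. No assumption is made on degrees or on expansion.
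\item Under random deletions, we obtain polylogarithmic discrepancy and amortized recourse in the Koml\'os setting. The insertions may be chosen adaptively. With the same recourse, this gives discrepancy within polylogarithmic factors of $\sqrt s$ for $s$-sparse vectors, and of the hereditary discrepancy for vectors drawn from any known collection.
\end{enumerate}

Both results have limits. The algorithms of~\cite{GGKKS22,EPS24} tolerate adaptive deletions, and ours are not shown to. We also do not resolve the first question for $s\ge4$. Section~\ref{sec:limit} identifies the step that does not extend.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the model and collects known tools. Section~\ref{sec:overview} states the theorems and explains the algorithms informally. The result for $3$-sparse vectors is proved in Sections~\ref{sec:track}--\ref{sec:full}. The result for random deletions is proved in Section~\ref{sec:random}, which does not depend on those three sections.

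\section{Preliminaries}\label{sec:prelim}

We start from an empty collection and process $T$ updates, with $T$ known in advance. Equal vectors are treated as distinct items. An item is \emph{live} between its insertion and its deletion, and after each update every live item must have a sign. Amortized recourse is the total number of sign changes divided by $T$. Our algorithms use polynomially many arithmetic operations.

Logarithms have base $2$, and
\[
\Lambda=\lceil\log(nT)\rceil+10 .
\]
An event holds \emph{with high probability} (w.h.p.) if its failure probability can be made at most $2^{-c\Lambda}$, for any constant $c$, by adjusting constant factors. This allows union bounds over $2^{O(\Lambda)}$ events. We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The point of $[-1,1]$ nearest to $z$ is $\clip(z)$.

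A \emph{random layering of depth $h$} puts each item independently into one of the layers $R_0,\dots,R_h$. Layer $R_k$ is chosen with probability $\pi_k$, where $\pi_k=2^{-k-1}$ for $k<h$ and $\pi_h=2^{-h}$.

We use ridge regression through one identity. If $\mu>0$ and $M=\mu I+BB^\top$, then
\begin{equation}\label{eq:ridge}
w=-B^\top M^{-1}y\qquad\text{satisfies}\qquad y+Bw=\mu M^{-1}y .
\end{equation}

\begin{fact}[Azuma--Hoeffding]\label{fact:azuma}
Let $\xi_1,\xi_2,\dots$ be martingale differences with $|\xi_j|\le2$. For every fixed vector $c$, we have $\Pr[\,|c^\top\xi|>r\norm c\,]\le2e^{-r^2/8}$.
\end{fact}

\begin{lemma}\label{lem:sample}
Let $b_1,\dots,b_m\in\R^d$ and let $M$ be positive definite, with $\sum_jb_jb_j^\top\preceq M$ and $b_j^\top M^{-1}b_j\le\tau$ for all $j$. Let $S$ contain each index independently with probability $p$, and let $\gamma>0$. Then
\[
-\gamma M\preceq\sum_{j\in S}b_jb_j^\top-p\sum_jb_jb_j^\top\preceq\gamma M
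\]
except with probability $2d\exp\bigl(-\gamma^2/(2\tau(p+\gamma))\bigr)$.
\end{lemma}

This is the matrix Bernstein inequality~\cite[Theorem 1.4]{Tro12} for the matrices $(\mathbf 1_{j\in S}-p)M^{-1/2}b_jb_j^\top M^{-1/2}$. Each has norm at most $\tau$, and the sum of their expected squares has norm at most $p\tau$.

Finally, we need the elementary short cycle decomposition of Chu, Gao, Peng, Sachdeva, Sawlani and Wang.

\begin{lemma}[\cite{CGPSSW18}]\label{lem:cycles}
The edges of a loopless multigraph on $N$ vertices can be partitioned, deterministically and in polynomial time, into cycles of length at most $2\lceil\log N\rceil$ and at most $2N$ other edges.
\end{lemma}

Their proof applies to multigraphs, with two parallel edges counted as a cycle. A vertex of degree at most $2$ is discarded together with its edges. If there is no such vertex, more than $N$ non-backtracking walks of length $\lceil\log N\rceil$ leave any vertex. Two of them have the same endpoint, which gives a short cycle to remove.

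\section{Overview}\label{sec:overview}

Both algorithms are dynamic versions of the following static procedure. Take a random layering, and give $R_0$ random signs. The layer $R_1$ is a sample of comparable size, so it is spectrally similar to $R_0$. Ridge regression therefore cancels the signed sum of $R_0$, up to a small residual, using small fractional coefficients on $R_1$. Round these coefficients to signs at random, cancel the rounding error on $R_2$ in the same way, and continue. The last layer is small enough that its error can be ignored.

The difficulty is that one deletion changes every regression coefficient. The change is small in $\ell_2$, but recourse is measured in $\ell_1$. The two algorithms use different rules to postpone reacting to such changes.

\subsection{Worst-Case Updates of 3-Sparse Vectors}

\begin{theorem}\label{thm:three}
There is a randomized online algorithm with the following guarantee. On every fixed sequence of $T$ insertions and deletions of vectors in $[-1,1]^n$ with at most three nonzero entries, w.h.p.\ the discrepancy is $O(\Lambda^7)$ after every update. The expected amortized recourse is $O(\Lambda^2)$.
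\end{theorem}

\noindent\textbf{Why Zero-Sum Groups Are Not Enough.}
In a graph, almost all edges can be placed on short cycles. A consistently oriented cycle sums to zero, so when one edge is deleted we can withdraw its cycle without affecting the discrepancy. Hypergraphs need not have such groups. In a random $3$-uniform hypergraph of polylogarithmic degree, a set of polylogarithmically many edges will cover some vertex exactly once, so no signing of it sums to zero.

\medskip\noindent\textbf{Our Algorithm.}
We update a regression coefficient only after it has drifted by more than a threshold $\delta$. Suppose that all vectors have leverage score at most $\tau$, and that each coordinate meets at most $\Delta$ vectors. Because the signs are random, $f$ deletions move the coefficient vector by about $f\tau$ in \emph{squared} Euclidean norm. Following the coefficients lazily then costs about $\tau/\delta$ per deletion, and the lag adds at most $\delta\Delta$ to the discrepancy. Taking $\delta$ slightly above $\tau$ gives constant recourse and discrepancy about $\Delta\tau$ (Section~\ref{sec:track}).

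Among $m$ vectors in dimension $d$, the average leverage score is at most $d/m$. We keep all scores within a polylogarithmic factor of this by evicting the vectors whose scores grow too large and inserting them again. A determinant argument shows that few are evicted. This step plays the role that expander pruning~\cite{SW19} plays in~\cite{GGKKS22}.

The resulting discrepancy is about $d\Delta/m$, so we need the coordinates to have similar degrees. Call one nonzero coordinate of each vector its \emph{pivot}. Sorting the vectors into classes by the degree of their pivot makes the pivot degrees nearly equal within each class. The other two entries of each vector form an edge of a graph. We cancel them by grouping the vectors into short cycles of that graph (Section~\ref{sec:bundle}). Each group then acts as one vector supported on pivots, and the lazy algorithm applies (Section~\ref{sec:full}).

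\subsection{Random Deletions}

In the \emph{random deletion model}, an adversary who sees all past signs chooses at each step either to insert a vector of its choice or to request a deletion. The deleted item is uniformly random among the live ones.

\begin{theorem}\label{thm:random}
There is a randomized algorithm for vectors of Euclidean norm at most $1$ in the random deletion model, with expected amortized recourse $O(\Lambda^2)$, such that the following holds. For every fixed unit vector $z$, w.h.p.\ the signed sum $D$ satisfies $|z^\top D|=O(\Lambda^{2.5})$ after every update. In particular, w.h.p.\ the discrepancy is always $O(\Lambda^{2.5})$.
\end{theorem}

Here we postpone by a fixed schedule. The last $f$ deleted vectors are themselves a random sample, so a layer of size comparable to $f$ can cancel their signed sum. We therefore re-sign a layer of size $f$ about once every $\Theta(f)$ deletions, and leave the smaller layers to absorb the deletions in between. Each layer costs $O(1)$ per deletion.

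For a matrix $A$, let $\herdisc(A)$ be the largest value, over subsets of its columns, of the minimum discrepancy of that subset.

\begin{corollary}\label{cor:her}
In the random deletion model, expected amortized recourse $O(\Lambda^2)$ suffices to maintain w.h.p.
\begin{enumerate}
\item discrepancy $O(\sqrt s\,\Lambda^{2.5})$ for $s$-sparse vectors in $[-1,1]^n$, and
\item discrepancy $O(\Lambda^{3.5})\cdot\herdisc(A)$ when every inserted vector is a column of a known matrix $A$ with $n$ rows.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, divide the vectors by $\sqrt s$. For the second, Matou\v sek, Nikolov and Talwar~\cite{MNT20} show that $A=ZW$, where the columns of $W$ have norm at most $1$ and the rows of $Z$ have norm $O(\log 2n)\cdot\herdisc(A)$. Projecting onto the row space of $Z$ makes the inner dimension at most $n$. Apply Theorem~\ref{thm:random} to the columns of $W$, with $z$ ranging over the normalized nonzero rows of $Z$.
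\end{proof}

\subsection{Larger Sparsity}\label{sec:limit}

The lazy algorithm does not use sparsity. We use $s\le3$ only to equalize degrees. When $s=4$, two entries per vector survive the cycle step, and their coordinates may have very different degrees. Then $d$ is governed by the coordinates of low degree and $\Delta$ by those of high degree, so $d\Delta/m$ can be polynomially large.

\section{Deletions with Small Leverage Scores}\label{sec:track}

This section treats deletions only, under the promise that leverage scores stay small.

\begin{theorem}\label{thm:track}
Let $b_1,\dots,b_m\in[-\beta,\beta]^d$, where $m\le T$, $d\le n$ and $\beta\ge1$. Suppose that $\sum_j|b_j(v)|\le\Delta$ for every coordinate $v$. Let $[m]\supseteq S_0\supseteq\dots\supseteq S_q$, with $q\le T$, be a fixed sequence of sets revealed online, and put $M_t=I+\sum_{j\in S_t}b_jb_j^\top$. Suppose that a known $\tau\ge2^{-\Lambda}$ satisfies
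\[
b_j^\top M_t^{-1}b_j\le\tau\qquad\text{for all $t$ and all $j\in S_t$.}
\]
Then \textsc{Track} (Algorithm~\ref{alg:track}) makes $O(m)$ sign changes in total in expectation, and w.h.p.\ its signs satisfy
\[
\Bigl\|\sum_{j\in S_t}x_j(t)b_j\Bigr\|_\infty=O(\Lambda^3\Delta\tau+\Lambda^2\beta)\qquad\text{for all }t .
\]
\end{theorem}

Let $C$ be a large constant. Let $h\ge0$ be the largest integer with $2^h\tau\le1/(C\Lambda)$, and let $h=0$ if there is none. In either case $h\le\Lambda$ and $2^{-h}\le2C\Lambda\tau$. If $h=0$, any fixed signing has discrepancy at most $\Delta\le2C\Lambda\Delta\tau$. So we assume $h\ge1$. Put
\[
\ell=\Lambda+1,\qquad\tau_k=\tau/\pi_k,\qquad\delta_k=32\ell^2\tau_k .
\]
Then $\tau_k\le1/(C\Lambda)$ and $\sum_k\tau_k\le3/(C\Lambda)$.

Given the layers, let $B_{k,t}$ be the matrix with columns indexed by $R_k$ whose column $j$ is $b_j$ if $j\in S_t$ and is zero otherwise. Define
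\[
M_{k,t}=\pi_kI+B_{k,t}B_{k,t}^\top,\qquad G_{k,t}=B_{k+1,t}^\top M_{k+1,t}^{-1}B_{k,t}.
\]
A superscript $(k)$ denotes the restriction of a vector to $R_k$. The algorithm continues to assign values to deleted items, although they no longer affect the sum.

\begin{algorithm}[ht]
\caption{\textsc{Track}}\label{alg:track}
Draw a random layering of depth $h$, and independent uniform thresholds $\theta_j\in[-1,1]$. At each time $t$, do the following for $k=0,\dots,h$ in order.
\begin{enumerate}
\item If $k=0$, set $p^{(0)}(t)=0$.
\item If $k\ge1$, compute the target $w^{(k)}(t)=-G_{k-1,t}\,\xi^{(k-1)}(t)$. For $j\in R_k$, keep $p_j(t)=p_j(t-1)$ if $t>0$ and $|w_j(t)-p_j(t-1)|\le\delta_k$. Otherwise set $p_j(t)=w_j(t)$.
\item For $j\in R_k$, set $x_j(t)=1$ if $\theta_j\le p_j(t)$, and $x_j(t)=-1$ otherwise. Record the rounding error $\xi_j(t)=x_j(t)-\clip(p_j(t))$.
\end{enumerate}
\end{algorithm}

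Since the sets $S_t$ are fixed, the whole trajectory of $p^{(k)}$ is determined by the layering and by the thresholds in $R_0,\dots,R_{k-1}$. Conditioned on these, the trajectories $\xi_j(\cdot)$ for $j\in R_k$ are independent and have mean zero. Moreover,
\begin{equation}\label{eq:noise}
\begin{gathered}
\Pr[x_j(t)\ne x_j(s)]\le\tfrac12|p_j(t)-p_j(s)|,\\
\E\,\xi_j(t)^2\le1,\qquad \E\bigl(\xi_j(t)-\xi_j(s)\bigr)^2\le2|p_j(t)-p_j(s)| .
\end{gathered}
\end{equation}
The first bound holds because the signs differ only if $\theta_j$ lies between the two values. The last follows from it, since its left side is the variance of $x_j(t)-x_j(s)$.

Call the layering \emph{good} if, for all $k$, $t$ and $v$,
\begin{equation}\label{eq:good}
\tfrac12\pi_kM_t\preceq M_{k,t}\preceq\tfrac32\pi_kM_t
\qquad\text{and}\qquad
\sum_{j\in R_k}|b_j(v)|\le2\pi_k\Delta+C\beta\Lambda .
\end{equation}
The layering is good w.h.p. The first condition follows from Lemma~\ref{lem:sample} with $p=\pi_k$ and $\gamma=\pi_k/2$, where the exponent is $1/(12\tau_k)\ge C\Lambda/12$. The second is a Chernoff bound.

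For a good layering, the regression matrices have small rows and columns, and they change slowly.

\begin{lemma}\label{lem:G}
Fix a good layering and $k<h$.
\begin{enumerate}
\item Each column of $G_{k,t}$ has squared norm at most $2\tau_{k+1}$, and each row has squared norm at most $12\tau_{k+1}$.
\item If $s<t$ and $f=|(S_s\setminus S_t)\cap(R_k\cup R_{k+1})|$, then $\norm{G_{k,t}-G_{k,s}}_F^2\le24\tau_{k+1}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq:good} and $\pi_k\le2\pi_{k+1}$ we get, for every $t$ and every $j\in S_t$,
\begin{equation}\label{eq:dom}
B_{k,t}B_{k,t}^\top\preceq6M_{k+1,t},\qquad
B_{k+1,t}B_{k+1,t}^\top\preceq M_{k+1,t},\qquad
b_j^\top M_{k+1,t}^{-1}b_j\le2\tau_{k+1}.
\end{equation}
A nonzero column of $G_{k,t}$ is $B_{k+1,t}^\top M_{k+1,t}^{-1}b_j$ for some $j\in S_t$. A nonzero row is the transpose of $B_{k,t}^\top M_{k+1,t}^{-1}b_j$ for some $j\in S_t$. So \eqref{eq:dom} gives the first part.

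For the second part, the $f$ rows and columns of newly deleted items vanish in $G_{k,t}$. By the first part at time $s$, they contribute at most $12\tau_{k+1}f$. Write $M=M_{k+1,s}$ and $N=M_{k+1,t}$, so that $N\preceq M$. The remaining entries of the difference form the matrix
\[
B_{k+1,t}^\top(N^{-1}-M^{-1})B_{k,t}=\bigl(B_{k+1,t}^\top N^{-1/2}\bigr)\,X\,\bigl(N^{-1/2}B_{k,t}\bigr),
\qquad X=I-N^{1/2}M^{-1}N^{1/2}.
\]
By \eqref{eq:dom}, the outer factors have operator norms at most $1$ and $\sqrt6$. Since $0\preceq X\preceq I$,
\[
\norm X_F^2\le\tr X=\tr\bigl(M^{-1}(M-N)\bigr)=\sum_{j\in(S_s\setminus S_t)\cap R_{k+1}}b_j^\top M^{-1}b_j\le2\tau_{k+1}f .
\]
Hence the remaining entries also contribute at most $12\tau_{k+1}f$.
\end{proof}

Next we convert squared movement of the targets into total movement of the lazy copies. For the analysis, repeat the last set until $q=2^\Lambda$. There are then $\ell$ scales of dyadic intervals $(i2^r,(i+1)2^r]$ in $(0,q]$. The proof below is the Rademacher--Menshov decomposition. Lazy updates with an $\ell_2$ budget are also familiar from interior point methods~\cite{CLS19}.

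\begin{lemma}\label{lem:lazy}
For $k\ge1$, let $V_k=\sum_{t=1}^q\|p^{(k)}(t)-p^{(k)}(t-1)\|_1$. Then
\[
V_k\le\frac{2\ell}{\delta_k}\sum_{(s,t]\ \mathrm{dyadic}}\|w^{(k)}(t)-w^{(k)}(s)\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $j\in R_k$, and let $0=t_0<t_1<\cdots$ be the times at which $p_j$ is reset to $w_j$. Every jump exceeds $\delta_k$, so the total movement of $p_j$ is at most $\delta_k^{-1}\sum_i(w_j(t_i)-w_j(t_{i-1}))^2$. Split each $(t_{i-1},t_i]$ into at most $2\ell$ dyadic intervals and apply Cauchy--Schwarz. No dyadic interval is used for two values of $i$. Summing over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
There are never more than $mT$ sign changes, so layerings that are not good contribute $O(m)$ to the expectation. Fix a good layering.

\emph{Recourse.} For $k<h$ and $s<t$,
\[
w^{(k+1)}(s)-w^{(k+1)}(t)=G_{k,t}\bigl(\xi^{(k)}(t)-\xi^{(k)}(s)\bigr)+(G_{k,t}-G_{k,s})\,\xi^{(k)}(s).
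\]
The matrices do not depend on the thresholds. In each of the two terms, the vector has conditionally independent mean-zero entries. So by $\norm{u+u'}^2\le2\norm u^2+2\norm{u'}^2$, by \eqref{eq:noise}, and by Lemma~\ref{lem:G},
\[
\E\|w^{(k+1)}(t)-w^{(k+1)}(s)\|^2\le8\tau_{k+1}\,\E\|p^{(k)}(t)-p^{(k)}(s)\|_1+48\tau_{k+1}f ,
\]
with $f$ as in that lemma. Over the dyadic intervals of one scale, the $\ell_1$ distances sum to at most $V_k$, where $V_0=0$. The values of $f$ sum to at most $|R_k|+|R_{k+1}|$. Lemma~\ref{lem:lazy} now gives
\[
\E V_{k+1}\le\frac{2\ell^2\tau_{k+1}}{\delta_{k+1}}\Bigl(8\,\E V_k+48(|R_k|+|R_{k+1}|)\Bigr)=\tfrac12\E V_k+3(|R_k|+|R_{k+1}|).
\]
Summing over $k$ yields $\sum_k\E V_k\le12m$. By \eqref{eq:noise}, the expected number of sign changes is at most $6m$.

\emph{Discrepancy.} The rows of $G_{k,t}$ have squared norm at most $12/(C\Lambda)$. By Fact~\ref{fact:azuma}, w.h.p.\ $|w_j(t)|\le1$ for all $j$ and $t$. Each $p_j(t)$ is zero or a value already taken by $w_j$, so no clipping occurs and $x=p+\xi$. Fix $t$ and drop it from the notation. By \eqref{eq:ridge}, the signed sum is
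\[
\sum_{k=0}^hB_kx^{(k)}
=\sum_{k<h}\pi_{k+1}M_{k+1}^{-1}B_k\xi^{(k)}
+\sum_{k\ge1}B_k\bigl(p^{(k)}-w^{(k)}\bigr)+B_h\xi^{(h)} .
\]
We bound the three parts in $\ell_\infty$.

By \eqref{eq:dom} and $M_{k+1}\succeq\pi_{k+1}I$, row $v$ of $\pi_{k+1}M_{k+1}^{-1}B_k$ has squared norm at most $6\pi_{k+1}^2\,e_v^\top M_{k+1}^{-1}e_v\le6$. So the first part is $O(h\sqrt\Lambda)=O(\Lambda^{1.5})$ w.h.p., by Fact~\ref{fact:azuma}.

Since $|p_j-w_j|\le\delta_k$ on $R_k$, the second part is at most
\[
\sum_{k\ge1}32\ell^2\tau_k\,(2\pi_k\Delta+C\beta\Lambda)=O(\Lambda^3\Delta\tau+\Lambda^2\beta).
\]

The third part is at most $2(2\pi_h\Delta+C\beta\Lambda)=O(\Lambda\Delta\tau+\Lambda\beta)$. A union bound over $t$ finishes the proof.
\end{proof}

\section{Cancelling Two Entries of Each Vector}\label{sec:bundle}

Here we partition $2$-sparse vectors into small \emph{bundles} whose signed sums nearly vanish. Alternating along short even cycles is the device that Chu et al.~\cite{CGPSSW18} use to preserve degrees. We add a sorting step to handle real entries. The errors are bounded in absolute sum, so the bound survives any removal or negation of bundles. Put $L=2\Lambda$.

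\begin{lemma}\label{lem:bundle}
Let $g_1,\dots,g_m\in[-1,1]^n$, with $m\le T$, have at most two nonzero entries each. A deterministic polynomial-time algorithm finds signs $\varepsilon_j$ and a partition of $[m]$ into at most $1+m/L$ bundles, each of size at most $2L$, such that
\[
\sum_{\text{bundles }Q}\Bigl|\sum_{j\in Q}\varepsilon_jg_j(v)\Bigr|=O(\Lambda)\qquad\text{for every coordinate }v .
\]
\end{lemma}

\begin{proof}
Write $g_j=\alpha_{j1}e_{v_{j1}}+\alpha_{j2}e_{v_{j2}}$ with $\alpha_{j1},\alpha_{j2}\in[-1,1]$. We form groups in rounds. Suppose that $m'\ge16$ items are still ungrouped.

For each side $i\in\{1,2\}$ and each coordinate $v$, sort the ungrouped items with $v_{ji}=v$ by $\alpha_{ji}$. Cut this list into consecutive \emph{blocks} of $16$ items, leaving at most $15$ over. All the items left over on side $i$, for all $v$, form one \emph{spare block}. Regard each item as an edge between its block on side $1$ and its block on side $2$.

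This bipartite multigraph has at most $m'/8+2\le m'/4$ vertices. By Lemma~\ref{lem:cycles}, all but at most $m'/2$ of the items lie on edge-disjoint cycles of length at most $L$. These cycles are even. Make each one a group, with signs $\varepsilon_j$ alternating along it.

We bound the error of this round at $v$ coming from side $i$. A cycle visits a block through two items of opposite sign. Consider an ordinary block of $v$ whose values $\alpha_{ji}$ span an interval of length $\rho$. It is visited at most $8$ times, and each visit contributes at most $\rho$. Since the list was sorted, the lengths $\rho$ sum to at most $2$. The items of $v$ in the spare block contribute at most $15$. So the round contributes at most $2(16+15)$ at $v$ over both sides.

After at most $\log m$ rounds, fewer than $16$ items remain, and we make each of them a group. The groups now satisfy the displayed bound and have size at most $L$. Merge them greedily, closing a bundle as soon as it has $L$ or more items. By the triangle inequality, merging does not increase the displayed sum.
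\end{proof}

\section{The Fully Dynamic Algorithm for 3-Sparse Vectors}\label{sec:full}

We now prove Theorem~\ref{thm:three}. Write each input vector as $a_j=g_j+\alpha_je_{v_j}$, where $g_j\in[-1,1]^n$ is $2$-sparse and $|\alpha_j|\le1$. The coordinate $v_j$ is the pivot of item $j$.

Insertions are handled by the logarithmic method of Bentley and Saxe~\cite{BS80}. Items are stored in buckets numbered $0,1,\dots$. At the $i$th \emph{placement} of an item, let $2^r$ be the largest power of two dividing $i$. We move the item and the contents of buckets $0,\dots,r-1$ into bucket $r$, which is empty at that moment, and \emph{build} bucket $r$. It holds at most $2^r$ items. Hence the first $P$ placements use at most $1+\log P$ buckets, and their builds have total size at most $P(1+\log P)$.

\begin{algorithm}[ht]
\caption{\textsc{ThreeSparse}}\label{alg:three}
\textbf{Building a bucket.} Let $\deg(v)$ count its items with pivot $v$. For each power of two $\Delta$, the items with $\Delta/2<\deg(v_j)\le\Delta$ form a \emph{class}. For each nonempty class:
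\begin{enumerate}
\item Apply Lemma~\ref{lem:bundle} to its vectors $g_j$. For each bundle $Q$ let $b_Q=\sum_{j\in Q}\varepsilon_j\alpha_je_{v_j}$, viewed as a vector indexed by the pivots of the class.
\item Set $\tau=64\Lambda^3/\Delta$ and prune the class.
\item Start \textsc{Track}, with fresh randomness, on the vectors $b_Q$ of the remaining bundles. Item $j\in Q$ has sign $\varepsilon_jx_Q$, where $x_Q$ is the current sign of $b_Q$.
\end{enumerate}
\textbf{Pruning a class.} Let $M=I+\sum_Qb_Qb_Q^\top$, summed over its remaining bundles. While some remaining $Q$ has $b_Q^\top M^{-1}b_Q>\tau$, remove $Q$, put its items in a queue, and update $M$.

\smallskip
\textbf{Processing an update.}
\begin{enumerate}
\item For an insertion, put the new item in the queue.
\item For a deletion, remove the bundle of the deleted item and put its other items in the queue. Prune its class, and give the remaining set of bundles to \textsc{Track}.
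\item While the queue is nonempty, take out its first item and place it.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:three} gives the details, with ties broken by a fixed rule. Pruning causes placements and placements cause pruning, so we first show that this feedback is weak. The determinant potential in the next proof is the one used for online leverage scores by Cohen, Musco and Pachocki~\cite{CMP16}.

\begin{lemma}\label{lem:prune}
If a class is built with $m$ items, then pruning sends at most $m/(4\Lambda)$ items to the queue during its lifetime.
\end{lemma}

\begin{proof}
All items of the bucket with a given pivot lie in one class. So the class has $d\le2m/\Delta$ pivots, and $\sum_Q|b_Q(v)|\le\Delta$ for each pivot $v$. The diagonal entries of $M$ are therefore at most $1+\Delta^2$. Since $\Delta\le2T$, Hadamard's inequality gives $\ln\det M\le2d\Lambda$ at the start.

Removing a bundle $Q$ multiplies $\det M$ by $1-b_Q^\top M^{-1}b_Q$. This factor is at most $1$, and it is at most $e^{-\tau}$ when $Q$ is pruned. As $\det M\ge1$ always, at most $2d\Lambda/\tau$ bundles are pruned. Each has at most $4\Lambda$ items, for a total of
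\[
\frac{8d\Lambda^2}{\tau}\le\frac{16m\Lambda^2}{\Delta\tau}=\frac m{4\Lambda}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:placements}
There are at most $8\Lambda T$ placements. They use at most $2\Lambda$ buckets, and the builds have total size at most $16\Lambda^2T$.
\end{lemma}

\begin{proof}
Let $P=8\Lambda T$, and note that $1+\log P\le2\Lambda$. Consider the execution up to, but excluding, a possible $(P+1)$st placement. Its builds have total size at most $2\Lambda P$. By Lemma~\ref{lem:prune}, pruning makes at most $P/2$ additions to the queue. Apart from pruning, each update makes at most $2L=4\Lambda$ additions, which is at most $P/2$ in total. Each placement consumes one addition, so there is no $(P+1)$st placement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The buckets, bundles and pruning decisions are functions of the update sequence alone. None of them depends on the signs chosen by \textsc{Track}. Thus each copy of \textsc{Track} receives a fixed decreasing sequence of sets, with at most $T$ steps. Pruning enforces the leverage score condition. So Theorem~\ref{thm:track} applies with $\beta=2L$ and $\Delta\tau=64\Lambda^3$. There are $2^{O(\Lambda)}$ copies, and w.h.p.\ all of them keep discrepancy $O(\Lambda^6)$.

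After an update the queue is empty, so every live item is in exactly one remaining bundle. The signed sum of a class is
\[
\sum_Qx_Qb_Q+\sum_Qx_Q\sum_{j\in Q}\varepsilon_jg_j .
\]
In $\ell_\infty$, the first term is $O(\Lambda^6)$, and the second is $O(\Lambda)$ by Lemma~\ref{lem:bundle}. A bucket has $O(\Lambda)$ classes, and their first terms have disjoint supports. Hence each bucket has discrepancy $O(\Lambda^6)$, and the total is $O(\Lambda^7)$.

An item changes sign only when it takes part in a build or when its bundle changes sign. A class of $m$ items has at most $1+m/L$ bundles. In expectation it sees $O(1+m/L)$ changes of bundle signs, each affecting at most $\min\{m,2L\}$ items. Its expected cost, including the build, is therefore $O(m)$. By Lemma~\ref{lem:placements}, the expected total recourse is $O(\Lambda^2T)$.
\end{proof}

\section{Random Deletions}\label{sec:random}

The main result of this section concerns deletions alone, which is the setting of the question in~\cite{GGKKS22}.

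\begin{theorem}\label{thm:decr}
Suppose that $m\le T$ vectors in $\R^n$ of Euclidean norm at most $1$ are deleted in a uniformly random order, revealed online. Then \textsc{Refresh} (Algorithm~\ref{alg:refresh}) makes $O(m\Lambda)$ sign changes in expectation. For every fixed unit vector $z$, w.h.p.\ its signed sum $D$ satisfies $|z^\top D|=O(\Lambda^{1.5})$ at all times.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:random}, assuming Theorem~\ref{thm:decr}]
Use the buckets of Section~\ref{sec:full}, with one placement per insertion. Whenever a bucket is built, start a fresh copy of \textsc{Refresh} on it.

The deletions can be generated as follows. At each build, draw a hidden uniformly random order of the bucket. To delete, choose a bucket with probability proportional to its number of live items, and remove the next item in its order. All signs and all choices of the adversary depend only on the revealed prefixes of these orders. So, given the past, the deleted item is uniform among the live ones, as the model requires.

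Each copy of \textsc{Refresh} thus sees a prefix of a uniformly random order. The builds have total size $O(T\Lambda)$, and at most $\Lambda$ buckets are in use. Both bounds follow from Theorem~\ref{thm:decr}.
\end{proof}

\subsection{The Algorithm}

The algorithm works in phases, and restarts on the surviving items at the end of each phase. From now on, $m$ is the number of items at the start of the current phase. Put $\eta=1/100$, $h=\lceil\log m\rceil$ and $\lambda=C\Lambda$, for a large constant $C$.

To make the deletions independent, we attach a clock to them. Draw $m$ independent uniform numbers in $[0,1]$, and let the $i$th deletion take place at the $i$th smallest of them. Since the order is uniformly random, the resulting deletion times $U_j$ of the items are independent and uniform in $[0,1]$.

Layer $R_k$ is re-signed at the multiples of $\eta2^{-k}$. For a clock time $t\in[0,\eta)$, let $t_k$ be the last such multiple that is at most $t$, and put $t_{h+1}=t$. Then $0=t_0\le t_1\le\dots\le t_{h+1}$. For $0\le k\le h$, define
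\[
E_k=\{j\in R_k:U_j>t_k\},\qquad F_k=\{j\in R_0\cup\dots\cup R_k:t_k<U_j\le t_{k+1}\}.
\]
Thus $E_k$ is the set that was signed at time $t_k$, and the sets $F_k$ are disjoint. Let $B_k$ be the matrix with columns $a_j$ for $j\in E_k$, and let $M_k=\lambda I+B_kB_k^\top$. For $j\in E_k$, the symbols $w_j$, $x_j$ and $\xi_j$ refer to the values assigned at time $t_k$, and a superscript $(k)$ denotes restriction to $E_k$. The error handed on by layer $k$ is
\begin{equation}\label{eq:y}
y_k=B_k\xi^{(k)}-\sum_{j\in F_k}x_ja_j .
\end{equation}
For $k<h$, the vector $y_k$ and the set $E_{k+1}$ are determined by the execution up to time $t_{k+1}$. They do not change until $R_{k+1}$ is next re-signed, because the schedules are nested.

\begin{algorithm}[ht]
\caption{One phase of \textsc{Refresh}}\label{alg:refresh}
Draw the clock and a random layering of depth $h$. At each multiple $t<\eta$ of $\eta2^{-h}$, starting with $t=0$, do the following for every $k$ such that $t_k=t$, in increasing order of $k$.
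\begin{enumerate}
\item Set $w^{(0)}=0$ if $k=0$, and $w^{(k)}=-B_k^\top M_k^{-1}y_{k-1}$ otherwise.
\item For each $j\in E_k$, independently draw a fresh sign $x_j$ with mean $\clip(w_j)$. Set $\xi_j=x_j-\clip(w_j)$.
\end{enumerate}
When a deletion with clock time $U<\eta$ arrives, first carry out the steps scheduled before $U$, and then remove the item. When a deletion with $U\ge\eta$ arrives, remove the item and start a new phase.
\end{algorithm}

\subsection{Analysis}

We first show that each layer spectrally dominates what it has to cancel. Deleted items are dominated with room to spare.

\begin{lemma}\label{lem:dominate}
W.h.p.\ over the layering and the deletion times, for all $t\in[0,\eta)$ and all $k<h$,
\[
B_kB_k^\top\preceq10M_{k+1},\qquad\sum_{j\in F_k}a_ja_j^\top\preceq10\eta M_{k+1},\qquad|E_h|+|F_h|=O(\Lambda).
\]
\end{lemma}

\begin{proof}
The times $t_0,\dots,t_h$ are determined by $t_h$, which takes $2^h\le2m$ values. Fix one of them, and fix $k<h$. Let $\Sigma=\sum_ja_ja_j^\top$, summed over all $m$ items, and let $N=2^{-k}\Sigma+\lambda I$.

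Suppose that $S$ contains each item independently with probability $p\le2^{-k}$. Apply Lemma~\ref{lem:sample} with $M=2^kN$, $\tau=2^{-k}/\lambda$ and $\gamma=\eta2^{-k}$. Except with probability $2ne^{-\eta^2\lambda/4}$,
\[
p\Sigma-\eta N\preceq\sum_{j\in S}a_ja_j^\top\preceq p\Sigma+\eta N .
\]
The sets $E_k$, $F_k$ and $E_{k+1}$ are all of this form. For $F_k$ we have $p\le\eta2^{-k}$, and for $E_{k+1}$ we have $p\ge(1-\eta)2^{-k}/4$. Therefore
\[
B_kB_k^\top\preceq2N,\qquad\sum_{j\in F_k}a_ja_j^\top\preceq2\eta N,\qquad M_{k+1}\succeq\Bigl(\frac{1-\eta}4-\eta\Bigr)N\succeq\frac N5 .
\]
This proves the first two claims.

For the third, $E_h\subseteq R_h$, and every $j\in F_h$ has $U_j\in(t_h,t_h+\eta2^{-h}]$. Both $|R_h|$ and the number of deletion times in this interval are binomial with mean at most $1$. So both are $O(\Lambda)$ w.h.p.
\end{proof}

The sign of a deleted item depends on earlier rounding errors, so by \eqref{eq:y} an error can pass through many layers. We must show that it is not amplified along the way. Fix $t$, together with a layering and deletion times satisfying Lemma~\ref{lem:dominate}. For an arbitrary real vector $\xi$ indexed by $E_0\cup\dots\cup E_h$, consider the recursion with clipping omitted:
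\[
\widetilde w^{(0)}=0,\qquad\widetilde x=\widetilde w+\xi,\qquad
\widetilde y_k=B_k\xi^{(k)}-\sum_{j\in F_k}\widetilde x_ja_j,\qquad
\widetilde w^{(k+1)}=-B_{k+1}^\top M_{k+1}^{-1}\widetilde y_k .
\]
It is well defined because $F_k\subseteq E_0\cup\dots\cup E_k$. All of these quantities are fixed linear functions of $\xi$.

\begin{lemma}\label{lem:stable}
For every $\xi$, we have $\sum_{k<h}\|M_{k+1}^{-1/2}\widetilde y_k\|^2\le36\norm\xi^2$.
\end{lemma}

\begin{proof}
Call the left side $Y$. Since $B_{k+1}B_{k+1}^\top\preceq M_{k+1}$, we have $\norm{\widetilde w}^2\le Y$. Lemma~\ref{lem:dominate} gives
\[
\|M_{k+1}^{-1/2}\widetilde y_k\|^2\le20\|\xi^{(k)}\|^2+20\eta\sum_{j\in F_k}\widetilde x_j^2 .
\]
The sets $F_k$ are disjoint, so
\[
Y\le20\norm\xi^2+20\eta\norm{\widetilde x}^2\le20\norm\xi^2+40\eta\bigl(Y+\norm\xi^2\bigr).
\]
With $\eta=1/100$, this rearranges to $Y\le34\norm\xi^2$.
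\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decr}]
Given the history at the start of a phase, the survivors are deleted in a uniformly random order. So we may analyze each phase separately.

\emph{Recourse.} Layer $R_k$ is signed at most $2^k$ times in a phase. A phase on $m$ items therefore costs at most $\sum_k2^k\pi_km\le(h+1)m$ in expectation, including its first signing. In expectation at most $(1-\eta)m$ items survive the phase. The expected costs of successive phases are thus bounded by a geometric series, whose sum is $O(\Lambda)$ per original item.

\emph{Discrepancy.} Condition on a layering and deletion times satisfying Lemma~\ref{lem:dominate}, and fix $t_h$. The rounding errors $\xi_j$ drawn by the algorithm at times $t_0,\dots,t_h$, listed in order of layer, are martingale differences bounded by $2$. Substitute them into the linear recursion.

For $j\in E_{k+1}$ and every vector $\xi$, Lemma~\ref{lem:stable} and $M_{k+1}\succeq\lambda I$ give
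\[
|\widetilde w_j|\le\|M_{k+1}^{-1/2}a_j\|\,\|M_{k+1}^{-1/2}\widetilde y_k\|\le6\lambda^{-1/2}\norm\xi .
\]
So $\widetilde w_j=c^\top\xi$ for a fixed vector $c$ of norm at most $6\lambda^{-1/2}$. By Fact~\ref{fact:azuma}, w.h.p.\ $|\widetilde w_j|\le1$ for all $j$. In that case, induction on $k$ shows that no clipping occurs, and that $w=\widetilde w$, $x=\widetilde x$ and $y_k=\widetilde y_k$.

The items live at time $t$ are exactly those of $\bigcup_kE_k\setminus\bigcup_kF_k$. Hence, by \eqref{eq:y} and \eqref{eq:ridge},
\[
D=\sum_{k=0}^h\bigl(B_kw^{(k)}+y_k\bigr)=\sum_{k<h}\lambda M_{k+1}^{-1}\widetilde y_k+y_h .
\]
The last term has norm at most $2|E_h|+|F_h|=O(\Lambda)$. The remaining sum depends on $t$ only through $t_h$. By Cauchy--Schwarz and Lemma~\ref{lem:stable}, for every vector $\xi$,
\[
\Bigl|z^\top\sum_{k<h}\lambda M_{k+1}^{-1}\widetilde y_k\Bigr|\le\sqrt\lambda\sum_{k<h}\|M_{k+1}^{-1/2}\widetilde y_k\|\le6\sqrt{\lambda h}\,\norm\xi .
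\]
So this linear function of $\xi$ has a coefficient vector of norm $O(\Lambda)$. By Fact~\ref{fact:azuma}, its value is $O(\Lambda^{1.5})$ w.h.p. A union bound over the values of $t_h$ and the at most $T$ phases completes the proof.
\end{proof}

\end{document}
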